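\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, bm, mathrsfs}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\bg}{\bm g}
\newcommand{\bh}{\bm h}
\newcommand{\0}{\bm 0}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Recognizing universal forms]{Is there an algorithm for recognizing universal forms of higher degree?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive definite form with integer coefficients is universal if it represents every positive integer. In degree 2, the 290-Theorem reduces universality to a finite computation. Can it be decided by any algorithm in higher degree? We prove that it cannot. The problem is undecidable in every degree $d\geq 8$ divisible by 4, even for a fixed number of variables. The same is true of representing all large integers and of satisfying the local-global principle. The proof constructs definite forms whose exceptions lie in a single square class, and shows that certain conditions on the prime factors of rational numbers are Diophantine with solutions of polynomially bounded height.
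\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a form, by which we mean a homogeneous polynomial with integer coefficients. It is \emph{positive definite} if it is positive at every nonzero real point, and it \emph{represents} the integers which are its values at integral points. A positive definite form is \emph{universal} if it represents all positive integers. By Hilbert's solution of Waring's problem, universal forms exist in every even degree. Any attempt to classify them meets the following question.
\begin{quote}
$(*)$\quad Is there an algorithm which decides whether a given positive definite form is universal?
\end{quote}

For quadratic forms the answer is yes. The 15-Theorem of Conway and Schneeberger \cite{b} and the 290-Theorem of Bhargava and Hanke \cite{bh} supply finite lists of integers which it suffices to test. Prakash \cite{pr} recently showed that such a list also exists for the diagonal forms of each even degree. For arbitrary forms of an even degree greater than 2, Kala and Prakash \cite{kp} proved that no finite list works. Their theorem does not answer $(*)$, because an algorithm may choose the range of its test after looking at the form. Since each individual integer can be tested by a finite search, an effective bound for the least exception of a non-universal form would be enough. As far as we know, $(*)$ has remained open in every even degree greater than 2.

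We answer $(*)$ in the negative. Let $d\geq 8$ be divisible by 4, and let $\mathscr S$ be a recursively enumerable set of positive integers. We construct positive definite forms $F_1, F_2, \ldots$ of degree $d$ in a fixed number of variables, the coefficients of $F_n$ being polynomials in $n$, such that $F_n$ is universal when $n\notin\mathscr S$ and has infinitely many exceptions when $n\in\mathscr S$ (Theorem \ref{main}). Consequently, one cannot decide whether a positive definite form is universal, whether it represents all large integers, or whether it obeys the local-global principle, and the least exception has no computable bound (Corollary \ref{final}). The question restricted to degree 4, or to a degree $d\geq 6$ with $d\equiv 2\pmod 4$, is not settled here.

The usual way to hide a Diophantine equation in the values of a polynomial is to make the polynomial negative whenever the equation fails. A positive definite form cannot do this. Moreover, homogeneity prevents us from setting a variable equal to 1, and all variables are bounded by a power of the integer being represented. Our proof has three ingredients, which deal with these obstacles.

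The first is an exceptional square class. The spinor exceptions of ternary quadratic forms come from quadratic reciprocity; see \cite{jp} for early examples and \cite{cx} for a modern treatment. We use an obstruction of this kind to build a positive definite form which represents every positive integer that is not twice a square, but which can represent $2p^2$, for a prime $p\equiv\pm3\pmod 8$, only at points satisfying a prescribed homogeneous equation (Proposition \ref{outer}). The second is a version, with polynomial height bounds, of the quaternion algebra method of Poonen \cite{po}, Koenigsmann \cite{ko} and Daans \cite{da} (Proposition \ref{local}). The third is a way of storing a tuple of integers in one prime $p=a^2+4b^2$ so that it can be recovered by homogeneous conditions (Proposition \ref{code}). The required primes come from theorems of Fouvry and Iwaniec \cite{fi} and of Green, Tao and Ziegler \cite{gt,gt2,gtz}.

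The undecidability of Hilbert's tenth problem over $\Q$ and a Diophantine definition of $\Z$ in $\Q$ have recently been announced \cite{oa,bb}. We use neither of them.

\section{Preliminaries}

We write $|\bx|$ for the Euclidean length of a vector, $\ord_\ell$ for the valuation at a prime $\ell$, and $(\ ,\ )_\ell$ for the Hilbert symbol. The Hasse--Minkowski theorem, Hilbert reciprocity and the representation of numbers by ternary forms over $\Q_\ell$ can be found in \cite[Chapters III and IV]{se}. We use freely the four square theorem, the prime number theorem in arithmetic progressions, and Linnik's theorem that the least prime in a reduced residue class is bounded by a fixed power of the modulus.

Throughout the paper, $e\geq 4$ is a fixed even integer and $d=2e$. By the Hilbert--Waring theorem we can fix $g$ so that
$$K(\bu)=u_1^e+\cdots+u_g^e$$
represents all nonnegative integers. Every nonnegative integer is then also a sum of $g$ $(e/2)$-th powers of nonnegative integers. Note that $K(\bu)\equiv|\bu|^2\pmod 4$ for $\bu\in\Z^g$.

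We need five further results.

\begin{enumerate}
\item[(R1)] (Davis, Putnam, Robinson, Matiyasevich; see \cite{ma}.) For every recursively enumerable set $\mathscr S$ of positive integers, there is a polynomial $P(n,\bm\xi)$ with integer coefficients such that a positive integer $n$ lies in $\mathscr S$ if and only if $P(n,\bm\xi)=0$ has an integral solution. There is such a set $\mathscr S$ which is not recursive.

\item[(R2)] (Markov; see \cite[Chapter II, \S4]{ca2}.) A primitive integral binary quadratic form of positive nonsquare discriminant $\Delta\neq5,8$ properly represents an integer of absolute value at most $5\sqrt{\Delta/221}$.

\item[(R3)] (Cassels \cite{ca1}.) An isotropic quadratic form in $r$ variables, with integer coefficients of absolute value at most $H$, has a nontrivial integral zero of length $O_r(H^{(r-1)/2})$.

\item[(R4)] (Green, Tao, Ziegler; \cite[Corollary 1.9]{gt}, made unconditional by \cite{gt2,gtz}.) Let $\psi_0,\ldots,\psi_R:\Z^2\to\Z$ be affine-linear functions with pairwise linearly independent linear parts. Suppose that for each prime $\ell$ there is a point at which no $\psi_j$ is divisible by $\ell$. Then every nonempty open convex cone on which the linear parts are positive contains infinitely many integral points at which all $\psi_j$ are prime.

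\item[(R5)] (Fouvry, Iwaniec \cite[Theorem 1]{fi}.) For complex numbers $\theta_l$ with $|\theta_l|\leq1$ and any $A>0$,
$$\sum_{l^2+m^2\leq x}\theta_l\,\Lambda(l^2+m^2)=\sum_{l^2+m^2\leq x}\theta_l\prod_{p\nmid l}\left(1-\frac{\chi(p)}{p-1}\right)+O_A\!\left(\frac{x}{(\log x)^{A}}\right).$$
Here $l,m$ are positive integers, $\Lambda$ is the von Mangoldt function, and $\chi$ is the nontrivial character modulo 4.
\end{enumerate}

\section{An Exceptional Square Class}

\subsection{A ternary quadratic form}

On $\R^3$, with coordinates $(A,B,E)$, define
$$\varphi=A^2+B(2B+E),\qquad \lambda=A+E,\qquad \nu=15(A+15B)-\lambda.$$
Then
\begin{equation}\label{identity}
\varphi=A^2-AB+2B^2+B\lambda.
\end{equation}
We use the two convex cones
\begin{align*}
\mathscr C&=\{\lambda\geq0,\ \nu\geq0\},\\
\mathscr K&=\{A\geq0,\ B\geq0,\ \tfrac1{10}(A+B)\leq\lambda\leq14(A+B)\}.
\end{align*}
Both $\lambda$ and $\nu$ are strictly positive on $\mathscr K\setminus\{\0\}$. An integral triple $(A,B,E)$ is called \emph{admissible} if $2B+E\equiv\pm3\pmod8$.

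\begin{lem}\label{cone}
The form $\varphi$ is positive on $\mathscr C\setminus\{\0\}$. Every integral point of $\mathscr C$ with $\varphi=2$ has $B=1$ and $\lambda=0$.
\end{lem}
\begin{proof}
On $\mathscr C$ we have $0\leq\lambda\leq15(A+15B)$. If $B<0$, then $A\geq-15B>0$, and \eqref{identity} gives
$$\varphi\geq A(A+15B)-AB+227B^2\geq227B^2.$$
If $B\geq0$, then $\varphi\geq A^2-AB+2B^2\geq\frac74B^2$. The middle term vanishes only when $A=B=0$, and then $\lambda=0$ as well. This proves the first assertion. The same inequalities show that an integral point with $\varphi=2$ has $B\in\{0,1\}$. As 2 is not a square, $B=1$. Now \eqref{identity} reads $A(A-1)+\lambda=0$, so $\lambda=0$.
\end{proof}

\begin{lem}\label{obstruction}
Let $p\equiv\pm3\pmod8$ be a prime, and let $(A,B,E)$ be an integral point of $\mathscr C$ with $\varphi=2p^2$. If one of $B$ and $2B+E$ is congruent to $\pm3$ modulo $8$, then $B=p$ and $\lambda=0$.
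\end{lem}
\begin{proof}
Put $C=2B+E$, so that $BC=2p^2-A^2\neq0$. By hypothesis, some prime $\ell\equiv\pm3\pmod8$ divides $B$ or $C$ to an odd power. Since 2 is a nonresidue modulo $\ell$, we must have $\ell=p$ and $p\mid A$. For the same reason $p\nmid 2-(A/p)^2$. Thus $\ord_pB+\ord_pC=2$, and one of the summands is odd, so both are 1. Hence $p^{-1}(A,B,E)$ is integral, and Lemma \ref{cone} applies to it.
\end{proof}

\begin{lem}\label{represent}
Every positive integer $m$ which is not twice a square is the value of $\varphi$ at an admissible point of $\mathscr K$.
\end{lem}
\begin{proof}
If $m$ is a square, take $(\sqrt m,0,3)$. Assume that it is not. In terms of $C=2B+E$, we need a solution of $m=A^2+BC$ with $C\equiv\pm3\pmod8$ which lies in $\mathscr K$, where $\lambda=A+C-2B$.

Suppose first that $m\not\equiv0,2\pmod8$. Let $A_0$ be $0$ if $m\equiv3,5$, be $1$ if $m\equiv4,6$, and be $2$ if $m\equiv1,7\pmod8$. Then $A_0^2<m$. Let $A$ be the largest integer with $A\equiv A_0\pmod4$ and $A^2<m$, and put $B=1$ and $C=m-A^2$. Then $C\equiv\pm3\pmod8$ and $3\leq C\leq8A+16$. Hence $A+1\leq\lambda\leq9A+14$, as required.

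Now suppose that $m\equiv0,2\pmod8$. Since $\Q(\sqrt m)\neq\Q(\sqrt2)$, there is a prime $\ell\equiv\pm3\pmod8$ with $\leg m\ell=1$. Write $m=A_0^2+\ell C_0$. The form $f=\ell x^2+2A_0xy-C_0y^2$ is primitive of discriminant $4m\neq5,8$. The identity
$$\ell f=(\ell x+A_0y)^2-my^2$$
shows that all odd values of $f$ are congruent to $\pm3$ modulo 8. By (R2), one of $\pm f$ is equivalent to a form $Bx^2+2Axy-Cy^2$ with
$$A^2+BC=m,\qquad B>0,\qquad \mu:=m/B^2\geq 221/100.$$
By a further equivalence, $A$ may be replaced by any element of $\pm A+B\Z$. If $B$ is even, then $C$ is always odd, by primitivity. If $B$ is odd, then $C$ is odd exactly when $A$ is odd. So there is an integer $A_1$ such that every $A\in\pm A_1+2B\Z$ gives an odd $C$, and therefore $C\equiv\pm3\pmod8$. This set meets every interval $[jB,(j+1)B]$ with $j\in\Z$.

Define $j\geq0$ by $(j+1)^2+1\leq\mu<(j+2)^2+1$, and choose such an $A$ with $a:=A/B\in[j,j+1]$. We have
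$$\lambda/B=\mu-2-a(a-1),\qquad (A+B)/B\in[j+1,j+2].$$
If $j=0$, then $\frac{21}{100}\leq\lambda/B<\frac{13}4$. If $j\geq1$, then $j\leq\lambda/B<5j+3$. In both cases the point lies in $\mathscr K$.
\end{proof}

\subsection{A positive definite form}

We shall substitute forms of degree $e$ for $A$, $B$ and $E$. The rational polyhedral cone $\mathscr K$ is generated by finitely many nonzero vectors $\bh_1,\ldots,\bh_\kappa$, which we take in $32\Z^3$. Let $\bg_1,\ldots,\bg_r$ be the admissible points of the bounded set $\{\sum\theta_j\bh_j:0\leq\theta_j<1\}$. They are nonzero points of $\mathscr K$. Since admissibility depends only on the class modulo 8, every admissible point of $\mathscr K$ can be written as
\begin{equation}\label{generate}
\bg_i+n_1\bh_1+\cdots+n_\kappa\bh_\kappa,\qquad n_j\in\Z_{\geq0}.
\end{equation}
The next lemma lets us select one of the $\bg_i$. Large cross terms, which we use in its proof, were also used in \cite{bk,kp}.

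\begin{lem}\label{selector}
Let $\bx=(x_1,\ldots,x_r)$ and $s=x_1+\cdots+x_r$. There is a triple $\bm G=(G_1,G_2,G_3)$ of forms of degree $e$ in $\bx$ such that:
\begin{enumerate}
\item[(i)] the value of $\bm G$ at the $i$-th unit vector is $\bg_i$;
\item[(ii)] if $\bx$ is integral and $s$ is odd, then $\bm G(\bx)$ is admissible;
\item[(iii)] if $\bx$ is integral and $s$ is even, then $8\mid G_1(\bx)$, $2\mid G_2(\bx)$, and $G_3(\bx)\equiv s^e\pmod{32}$;
\item[(iv)] $\lambda(\bm G)$ and $\nu(\bm G)$ are positive definite.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\bg_i=(A_i,B_i,E_i)$ and $2B_i+E_i\equiv3+2\epsilon_i\pmod8$ with $\epsilon_i\in\{0,1\}$. As $E_i$ is odd and $L\mapsto L+4L^3$ permutes $\Z/16\Z$, there are integers $L_i$ and $c_i$ with $E_i=1+2L_i+8L_i^3+32c_i$. Then $B_i-\epsilon_i+L_i\equiv1\pmod4$. Put $L=\sum L_ix_i$, $\epsilon=\sum\epsilon_ix_i$, and
\begin{align*}
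G_1&=s^{e-1}\sum A_ix_i,\\
G_2&=s^{e-1}\sum(B_i-\epsilon_i)x_i+s^{e-2}\epsilon^2,\\
G_3&=s^{e-4}(s^4+2s^3L+8sL^3)+32\sum c_ix_i^e.
\end{align*}
Property (i) is clear. If $s$ is odd, then
$$2G_2+G_3\equiv1+2s\sum(B_i-\epsilon_i+L_i)x_i+2\epsilon^2\equiv3+2\epsilon^2\pmod8,$$
which gives (ii). If $s=2\sigma$, then $2s^3L+8sL^3=16\sigma L(\sigma^2+L^2)$ is divisible by 32, which gives (iii).

The nonnegative form $Z=\sum_{i\neq j}x_i^2x_j^{e-2}$ vanishes on the unit sphere only at the unit coordinate vectors and their negatives. At these points $\lambda(\bm G)$ and $\nu(\bm G)$ are positive, by (i). By compactness, $\bm G+MZ\bh_1$ satisfies (iv) for a large integer $M$. It still satisfies (i)--(iii).
\end{proof}

Let $W(\bu,\bw)$ be a form of degree $e$ in $\bu=(u_1,\ldots,u_g)$ and any further variables $\bw$. Assume that, at real points,
\begin{equation}\label{W}
W\geq0,\qquad\text{and}\qquad W(\0,\bw)>0\ \text{ for }\bw\neq\0.
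\end{equation}
Put
$$\mathscr R(W)=\{K(\bu):(\bu,\bw)\text{ is an integral zero of }W\}.$$
Take new $g$-tuples of variables $\by_1,\ldots,\by_\kappa$, and define
\begin{equation}\label{V}
\begin{split}
\bm V={}&\bm G(\bx)+\sum_{j=1}^\kappa K(\by_j)\,\bh_j+K(\bu)\,(0,1,0)\\
&+s^{e-2}|\bu|^2\,(0,1,4)+W(\bu,\bw)\,(8,0,0).
\end{split}
\end{equation}

\begin{prop}\label{outer}
The form $F_W=\varphi(\bm V)$ is positive definite of degree $d$. Moreover:
\begin{enumerate}
\item[(a)] it represents every positive integer which is not twice a square;
\item[(b)] it represents $2k^2$ for every $k\in\mathscr R(W)$;
\item[(c)] if it represents $2p^2$ for a prime $p\equiv\pm3\pmod8$, then $p\in\mathscr R(W)$.
\end{enumerate}
\end{prop}
\begin{proof}
The values of $(\lambda,\nu)$ at $(0,1,0)$, $(0,1,4)$ and $(8,0,0)$ are $(0,225)$, $(4,221)$ and $(8,112)$. So at any real point each summand of \eqref{V} lies in $\mathscr C$. If $\nu(\bm V)=0$, then $\bx$, the $\by_j$, $\bu$ and $W$ vanish, and so does $\bw$ by \eqref{W}. Lemma \ref{cone} now shows that $F_W$ is positive definite.

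When $\bu$ and $\bw$ are zero and $\bx$ runs through the unit vectors, $\bm V$ takes all the values \eqref{generate}. Thus (a) follows from Lemma \ref{represent}. For (b), take $\bx$ and the $\by_j$ to be zero, and take an integral zero of $W$ with $K(\bu)=k$. Then $\bm V=(0,k,0)$.

For (c), suppose that $\bm V=(A,B,E)$ has $\varphi=2p^2$ at an integral point. We check the hypothesis of Lemma \ref{obstruction}. If $s$ is odd, then
$$2B+E\equiv2G_2+G_3+2K(\bu)+6|\bu|^2\equiv2G_2+G_3\equiv\pm3\pmod8.$$
If $s=2\sigma$ is even, then
$$8\mid A,\qquad B\equiv|\bu|^2\pmod2,\qquad E\equiv16s^{e-4}\sigma^2(\sigma^2+|\bu|^2)\pmod{32}.$$
Hence $2p^2\equiv2B^2\pmod{16}$, so $B$ and $|\bu|^2$ are odd. This implies $32\mid E$. Therefore $B^2\equiv p^2\equiv9\pmod{16}$, that is, $B\equiv\pm3\pmod8$.

In both cases Lemma \ref{obstruction} gives $B=p$ and $\lambda(\bm V)=0$. The second equality forces $\bx$, the $\by_j$ and $W$ to vanish. The first then says that $K(\bu)=p$.
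\end{proof}

\section{Diophantine Sets with Small Solutions}

The height of a fraction $a/b$ in lowest terms is $\max(|a|,|b|)$. For a tuple $\bx$ of rational numbers, $H(\bx)$ is the maximum of 2 and the heights of its entries. We say that $\by$ is \emph{small} relative to $\bx$ if $H(\by)\leq H(\bx)^c$, where $c$ is a constant independent of $\bx$.

\subsection{Tame sets}

\begin{defn}
A set $X\subseteq\Q^r$ is tame if there is a polynomial $f(\bx,\by)$ with integer coefficients such that $f(\bx,\by)=0$ has no rational solution $\by$ when $\bx\notin X$, and has a rational solution which is small relative to $\bx$ when $\bx\in X$.
\end{defn}

Products and sums of squares of polynomials show that finite unions and intersections of tame sets are tame. The conditions $x=0$ and $x\neq0$ are tame, and so is $x\geq0$, by the four square theorem. The preimage of a tame set under a tuple of rational functions, taken where their denominators do not vanish, is tame. A projection of a tame set is tame provided that each of its points has a small lift. Finally, the condition
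\begin{equation}\label{ternary}
a_1,a_2,a_3>0\quad\text{and}\quad a_1y_1^2+a_2y_2^2+a_3y_3^2=c\ \text{ is solvable in }\Q
\end{equation}
on $(a_1,a_2,a_3,c)$ is tame. To see this, apply (R3) to $\sum a_iy_i^2-cy_0^2$ after clearing denominators, and note that $y_0\neq0$ at every nontrivial zero.

The following proof defines integrality through traces of quaternions of norm one, as in \cite{po}, and detects primes through ramification, as in \cite{ko,da}. We give the details because we need control of the heights.

\begin{prop}\label{local}
Fix $r\geq1$, a subset $I\subseteq\{1,\ldots,r\}$, and a finite set $\mathscr D$ of squarefree integers. Let $X$ be the set of all $\bx\in(\Q^\times)^r$ for which there is an odd prime $\ell$ such that
\begin{enumerate}
\item[(i)] $\ord_\ell x_i>0$ for all $i\in I$;
\item[(ii)] $\ord_\ell x_i$ is odd for all $i\notin I$;
\item[(iii)] $\leg\delta\ell=-1$ for all $\delta\in\mathscr D$.
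\end{enumerate}
Then $X$ is tame.
\end{prop}
\begin{proof}
For positive rational numbers $\alpha,\beta$, let $\Delta$ be the set of finite primes $\ell$ with $(-\alpha,-\beta)_\ell=-1$. It is nonempty by Hilbert reciprocity. Let $S$ be the set of rational $\sigma\in(-2,2)$ such that $4-\sigma^2$ is represented over $\Q$ by $\alpha y_1^2+\beta y_2^2+\alpha\beta y_3^2$. By \eqref{ternary}, the condition $\sigma\in S$ on $(\alpha,\beta,\sigma)$ is tame. By the Hasse--Minkowski theorem,
$$S=\{\sigma\in\Q\cap(-2,2):\sigma^2-4\text{ is a nonsquare in }\Q_\ell\text{ for all }\ell\in\Delta\}.$$
If $\ord_\ell\sigma<0$, then $\sigma^2-4$ is a square in $\Q_\ell$, even for $\ell=2$. Hence all elements of $T:=S+S$ are integral at every $\ell\in\Delta$.

We claim that if $\Delta=\{\ell\}$ with $\ell$ odd, then every $\ell$-integral rational number $\tau\in[-2,2]$ satisfies $\sigma,\tau-\sigma\in S$ for some $\sigma$ of height at most $2(\ell^2+1)$. The set $U$ of all $c\in\mathbb F_\ell$ for which $c^2-4$ is a nonresidue has $(\ell-1)/2$ elements. By counting, $\tau-U$ meets $U\cup\{2,-2\}$. So there is an integer $c$ such that $(\tau-c)^2-4$ is a nonresidue modulo $\ell$, while $c^2-4$ is either a nonresidue or divisible by $\ell$ exactly once. Choose $c'\equiv c\pmod{\ell^2}$ such that $\sigma=c'/(\ell^2+1)$ satisfies $|\sigma-\tau/2|<1$. As $\sigma\equiv c\pmod{\ell^2}$, this proves the claim.

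Put $\rho(x)=x^2/(\alpha(1+x^2))$. Consider the following conditions on $\bx\in(\Q^\times)^r$, on $\alpha,\beta>0$, and on nonzero rational numbers $w_i$ and $w'_\delta$:
\begin{equation}\label{conditions}
\begin{aligned}
&\tfrac12,\ \alpha,\ \beta,\ \beta^{-1}\in T;&\quad&\rho(x_i)\in T\quad(i\in I);\\
&(\alpha x_iw_i^2)^{\pm1}\in T\quad(i\notin I);&&\rho(\delta {w'_\delta}^2+\beta)\in T\quad(\delta\in\mathscr D).
\end{aligned}
\end{equation}
Express each condition $\tau\in T$ as $\sigma,\tau-\sigma\in S$ with a new coordinate $\sigma$. This gives a tame set. It suffices to show that its projection is contained in $X$ and that every point of $X$ has a small lift.

Suppose that \eqref{conditions} holds, and take $\ell\in\Delta$. Then $\ell$ is odd, $\beta$ is an $\ell$-adic unit, and $\alpha$ is $\ell$-integral. Since $(-\alpha,-\beta)_\ell=-1$, the valuation of $\alpha$ is odd, hence positive, and $-\beta$ is a nonresidue. Consequently $\rho(x)\in T$ implies $\ord_\ell(x^2/(1+x^2))>0$, and so $\ord_\ell x>0$. This gives (i). It also gives $\delta\in-\beta\,\Q_\ell^{\times2}$, which implies (iii) because $\delta$ is squarefree. Condition (ii) holds because $\alpha x_iw_i^2$ is a unit. Thus $\bx\in X$.

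Conversely, let $\bx\in X$, and let $\ell$ satisfy (i)--(iii). Then $\ell\leq H(\bx)$. If $\ell\equiv3\pmod4$, put $\beta_0=1$. Otherwise let $\beta_0$ be the least prime which is congruent to 3 modulo 4 and is a nonresidue modulo $\ell$; it is small by Linnik's theorem. The symbol $(-\ell,-\beta_0)$ is $-1$ at $\ell$ and at $\infty$. It is 1 at every other odd prime, by quadratic reciprocity, and hence also at 2. Multiply $\ell$ and $\beta_0$ by integral powers of 4 to obtain $\alpha,\beta\in[\frac12,2]$. Then $\Delta=\{\ell\}$ and $\ord_\ell\alpha=1$.

For $i\notin I$, choose $w_i\in\ell^{\Z}2^{\Z}$ so that $\alpha x_iw_i^2$ is an $\ell$-adic unit whose real absolute value lies in $[\frac12,2]$. For $\delta\in\mathscr D$, choose an integer $0<w'_\delta<\ell$ with $\delta{w'_\delta}^2\equiv-\beta\pmod\ell$. These numbers are small, and every number listed in \eqref{conditions} is $\ell$-integral and lies in $[-2,2]$. The claim supplies the remaining coordinates of a small lift.
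\end{proof}

We deduce a bounded form of Koenigsmann's theorem \cite{ko}. The treatment of the prime 2 goes back to J.~Robinson \cite{ro}.

\begin{cor}\label{nonintegers}
The set $\Q\setminus\Z$ is tame.
\end{cor}
\begin{proof}
Proposition \ref{local}, applied to $1/x$, covers the numbers $x$ with an odd prime in the denominator. The number $8x^2+7$ is congruent to 7 modulo 8 if $\ord_2x\geq0$, is congruent to 1 modulo 8 if $\ord_2x=-1$, and has odd 2-adic valuation otherwise. So $\ord_2x<0$ if and only if $8x^2+7$ is a sum of three rational squares, which is a case of \eqref{ternary}.
\end{proof}

\subsection{Homogeneous equations}

We next replace unknowns of polynomial height by integers of linear size.

\begin{lem}\label{homogeneous}
Let $Y\subseteq\Q\times\Q^r$ be tame. There are a constant $c$ and finitely many quadratic forms $\Phi_j(\by,t,\bm\omega)$, with coefficients in $\Z[n]$, such that the following hold for every positive integer $n$.
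\begin{enumerate}
\item[(a)] All $\Phi_j$ vanish when $t=0$ and $\bm\omega=\0$.
\item[(b)] Every common rational zero with $t\neq0$ satisfies $(n,\by/t)\in Y$.
\item[(c)] If $\by\in\Z^r\setminus\{\0\}$ and $(n,\by)\in Y$, then there is a common integral zero $(\by,1,\bm\omega)$ with $|\bm\omega|\leq cn|\by|$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with an equation defining $Y$. Write its unknowns as fractions with a common denominator $\delta$, clear denominators, and add an equation saying that $\delta^2-1$ is a sum of four squares. Introduce further unknowns for $n$, for the $y_i$, and for the partial products of all monomials. We obtain a finite system
$$\eta_0=n,\qquad\eta_i=y_i\quad(1\leq i\leq r),\qquad f_j(\eta_0,\eta_1,\ldots)=0,$$
where the $f_j$ are fixed integral polynomials of degree at most 2. A rational solution implies $(n,\by)\in Y$. If $(n,\by)\in Y$ is integral, there is an integral solution with all $|\eta_i|<H(n,\by)^L$, for a fixed integer $L\geq2$.

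Let $Z$ be an indeterminate. For each $i>r$, replace $\eta_i$ by a polynomial $\eta_i(Z)$ of degree less than $L$ with unknown coefficients. Replace the equation $f_j=0$ by the polynomial identity
\begin{equation}\label{carry}
f_j(\bm\eta(Z))=(Z-b)\,\Gamma_j(Z),
\end{equation}
where $b$ is a new unknown and $\Gamma_j$ has unknown coefficients and degree at most $2L-3$. Let $\bm\omega$ consist of $b,\eta_0,\ldots,\eta_r$ and all these coefficients. Comparing coefficients in \eqref{carry} gives equations of degree at most 2 in $\bm\omega$. Homogenize them to degree 2 with $t$, and adjoin the forms $t\eta_0-nt^2$ and $t\eta_i-ty_i$. These are the $\Phi_j$. Property (a) is clear, and (b) follows on dividing all variables by $t$ and putting $Z=b$.

For (c), take $b=2n\max|y_i|\geq H(n,\by)$. Take for the coefficients of $\eta_i(Z)$ the base $b$ digits of $|\eta_i|$, multiplied by the sign of $\eta_i$. The left side of \eqref{carry} then vanishes at $Z=b$ and has integer coefficients $f_{j,l}=O(b^2)$. The quotient $\Gamma_j$ has integer coefficients satisfying $b\,\Gamma_{j,l}=\Gamma_{j,l-1}-f_{j,l}$, where $\Gamma_{j,-1}=0$. By induction they are $O(b)$.
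\end{proof}

\section{Undecidability of Universality}

Let $\mathscr S$ be a recursively enumerable set of positive integers, and let $P(n,\xi_2,\ldots,\xi_R)$ be a polynomial attached to it by (R1). Constants in this section may depend on $P$ and $e$.

\subsection{Storing a solution in a prime}

\begin{prop}\label{code}
There is a tame set $X$ of tuples $(n,k,\bz)\in\Q\times\Q\times\Q^{2R+2}$ with the following properties.
\begin{enumerate}
\item[(a)] If $(n,k,\bz)\in X$ and $\theta>0$ is rational, then $(n,\theta^2k,\theta\bz)\in X$.
\item[(b)] If $n\notin\mathscr S$ is a positive integer, then for every odd positive integer $k$ there is an integral $\bz$ with $(n,k,\bz)\in X$ and $|\bz|=O(\sqrt k)$, uniformly in $n$.
\item[(c)] If $n\in\mathscr S$, then there are infinitely many primes $p\equiv5\pmod8$ such that $(n,p,\bz)\notin X$ for all integral $\bz$.
\end{enumerate}
\end{prop}
\begin{proof}
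Let $J=\{0,1,\ldots,R+1\}$. Fix distinct primes $q_h\equiv1\pmod8$ for $h\in J$, and let $Q$ be their product. By the Chinese remainder theorem, there are integers $\gamma_h$ prime to $Q$ such that
$$\leg{\gamma_h}{q_i}=-1\iff i=h,$$
and such that $\gamma_1-\gamma_0$ is prime to $Q$. For $2\leq j\leq R$, fix an integer $c_j$ with
$$\gamma_0+c_j(\gamma_1-\gamma_0)\equiv\gamma_j\pmod Q.$$

Given positive rational numbers $a$ and $b$, call an odd prime $\ell$ an \emph{$h$-prime} if $\ord_\ell(b/a)>0$ and $\leg{q_h}\ell=-1$. For distinct $i,j\in\{0,\ldots,R\}$, let $D_{ij}(z)$ be the conjunction of these three conditions:
\begin{itemize}
\item $z>0$;
\item for each $h\in J\setminus\{i\}$, some $h$-prime $\ell$ satisfies $\ord_\ell(z/a)>0$;
\item some $j$-prime $\ell$ satisfies $\ord_\ell(z/b)>0$.
\end{itemize}

Write $\bz=(a,b,z_1,\ldots,z_R,z_1',\ldots,z_R')$. We let $X$ be the set of tuples satisfying at least one of the conditions (X0)--(X5) below. In (X1)--(X5) we also require $k=a^2+4b^2$, $a>0$ and $b\geq0$, and in (X2)--(X5) we require $b>0$.
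\begin{enumerate}
\item[(X0)] $k\neq0$, and $\ord_\ell k$ is odd for some prime $\ell\equiv3\pmod4$.
\item[(X1)] $a\geq4b$.
\item[(X2)] Some odd prime $\ell$ with $\ord_\ell(b/a)>0$ divides $Q$ or is an $h$-prime for two different $h$.
\item[(X3)] $z_1^2-q_ha^2=bz_1'$ for some $h\in J$.
\item[(X4)] $z_1<b/2$, and $D_{ij}(z_1)$ holds for some distinct $i,j\in\{0,\ldots,R\}$.
\item[(X5)] For $1\leq j\leq R$ we have $D_{0j}(z_j)$, $D_{j0}(z_j')$ and $z_jz_j'=b^2$. Moreover $z_1\neq b$, and the numbers
\begin{equation}\label{decode}
\frac1Q\left(\frac{z_j-b}{z_1-b}-c_j\right),\qquad2\leq j\leq R,
\end{equation}
either are not all integers or do not form a zero of $P(n,\cdot)$.
\end{enumerate}
Proposition \ref{local} and Corollary \ref{nonintegers} show that $X$ is tame. Each condition is invariant under the scaling in (a).

We prove (b). Coordinates of $\bz$ which are not specified are set equal to 0. If (X0) fails, then $k$ is a sum of two squares, so $k=a^2+4b^2$ with integers $a>0$ and $b\geq0$. We may assume that (X1) and (X2) fail. Write $(a,b)=\delta(a_0,b_0)$ with $\delta=\gcd(a,b)$. Then $b_0$ is prime to $Q$.

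Suppose that there is no $h$-prime for some $h$. Then $q_h$ is a nonzero square modulo each odd prime divisor of $b_0$, and $q_h\equiv1\pmod8$. So $q_h$ is a square modulo $b_0$. Choose $0\leq x<b_0$ with $x^2\equiv q_ha_0^2\pmod{b_0}$. Then (X3) holds with the integers
$$z_1=\delta x,\qquad z_1'=\delta(x^2-q_ha_0^2)/b_0.$$
We have $0\leq z_1<b$ and $|z_1'|\leq b+q_ha^2/b\leq b+4q_ha$.

Otherwise, choose an $h$-prime $\ell_h$ for each $h\in J$. These primes divide $b$, and they are distinct because (X2) fails. Hence $b\ell_j/\ell_i$ is an integer satisfying $D_{ij}$. If $\ell_j/\ell_i<\frac12$ for some $i,j\leq R$, then (X4) holds with $z_1=b\ell_j/\ell_i$. If not, put $z_j=b\ell_j/\ell_0$ and $z_j'=b\ell_0/\ell_j$. These integers are at most $2b$, and they satisfy (X5) because $P(n,\cdot)$ has no integral zero. This proves (b).

For (c), let $(\xi_2,\ldots,\xi_R)$ be an integral zero of $P(n,\cdot)$. Put $m_0=0$, $m_1=1$, and $m_j=c_j+Q\xi_j$ for $j\geq2$. Consider
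$$\psi_j(x,y)=(Qx+\gamma_0)+m_j(Qy+\gamma_1-\gamma_0),\qquad0\leq j\leq R.$$
All values of $\psi_j$ are congruent to $\gamma_j$ modulo $Q$. In particular, the $m_j$ are distinct and no value is divisible by a prime factor of $Q$. Modulo any other prime we can arrange that $Qx+\gamma_0\equiv1$ and $Qy+\gamma_1-\gamma_0\equiv0$, so that all $\psi_j\equiv1$. Apply (R4) to the cone $\{(x,y):x>5|y|\max_j|m_j|\}$, and take a sufficiently distant point. We obtain primes $p_0,\ldots,p_R$ such that
\begin{equation}\label{pattern}
p_j\equiv\gamma_j\pmod Q,\qquad\frac{p_j}{p_i}>\frac12,\qquad\frac{p_j-p_0}{p_1-p_0}=m_j
\end{equation}
for all $i,j$.

Keep these primes fixed. In (R5), let $\theta_l$ be the indicator function of the integers $l=2p_0\cdots p_Rp_{R+1}$ in $(\frac12\sqrt x,\frac34\sqrt x)$ for which $p_{R+1}$ is a prime congruent to $\gamma_{R+1}$ modulo $Q$. There are $\gg\sqrt x/\log x$ such $l$. Their Euler products are bounded below by a positive constant, since each differs from a fixed convergent product of positive factors in only $R+3$ places. The main term is therefore $\gg x/\log x$, while proper prime powers contribute $O(x^{2/3})$ to the left side. Hence there are infinitely many primes
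$$p=a^2+4b^2,\qquad b=p_0p_1\cdots p_{R+1},\qquad0<a<4b,$$
with $p_{R+1}$ as above. The Legendre symbols $\leg{p_h}{q_i}$ show that the $p_h$ are distinct and odd. In particular, $p\equiv5\pmod8$.

Suppose that $(n,p,\bz)\in X$ with $\bz$ integral. Clearly (X0) fails. By the uniqueness of the representation of a prime as a sum of two squares, the first two coordinates of $\bz$ are our $a$ and $b$, so (X1) fails. As $\gcd(a,b)=1$, the primes with $\ord_\ell(b/a)>0$ are exactly the $p_h$. By quadratic reciprocity, $p_h$ is the only $h$-prime. Thus (X2) fails, and reduction modulo $p_h$ shows that (X3) fails.

An integer $z$ satisfying $D_{ij}$ is positive, is divisible by $p_h$ for all $h\neq i$, and is divisible by $p_j^2$. Hence $z\geq bp_j/p_i$. By \eqref{pattern}, this excludes (X4). In (X5) it gives $z_j\geq bp_j/p_0$ and $z_j'\geq bp_0/p_j$, and the equation $z_jz_j'=b^2$ forces equality. By \eqref{pattern} again, the numbers \eqref{decode} are $\xi_2,\ldots,\xi_R$. So (X5) fails too, which is a contradiction.
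\end{proof}

\subsection{The Main Theorem}

\begin{thm}\label{main}
Let $d\geq8$ be divisible by $4$, and let $\mathscr S$ be a recursively enumerable set of positive integers. There are an integer $N$ and a polynomial $F\in\Z[n,x_1,\ldots,x_N]$ such that, for every positive integer $n$:
\begin{enumerate}
\item[(a)] $F_n=F(n,\cdot)$ is a positive definite form of degree $d$ which represents every positive integer that is not twice a square;
\item[(b)] if $n\notin\mathscr S$, then $F_n$ is universal;
\item[(c)] if $n\in\mathscr S$, then $F_n$ fails to represent $2p^2$ for infinitely many primes $p$.
\end{enumerate}
\end{thm}
\begin{proof}
Recall that $e=d/2$. Let $X$ be as in Proposition \ref{code}. For each coordinate of $\bz$, take $2g$ new variables $v_1,\ldots,v_{2g}$ and substitute for that coordinate the form
$$v_1^{e/2}+\cdots+v_g^{e/2}-v_{g+1}^{e/2}-\cdots-v_{2g}^{e/2}.$$
Denote the resulting tuple of forms by $\bz(\bv)$. Every integral $\bz$ equals $\bz(\bv)$ for some integral $\bv$ with $|\bv|=O(|\bz|^{2/e})$. The set
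$$Y=\{(n,\bu,\bv):(n,K(\bu),\bz(\bv))\in X\}$$
is tame. By Proposition \ref{code}(a), it is invariant under multiplying $(\bu,\bv)$ by a positive rational number.

Let $\Phi_j(\bu,\bv,t,\bm\omega)$ be the quadratic forms attached to $Y$ by Lemma \ref{homogeneous}. Take five more variables $w_0,\ldots,w_4$, and write $\bw=(\bv,t,\bm\omega,w_0,\ldots,w_4)$. With a positive integer $M$ to be chosen below, put
$$W_n=(|\bu|^2+|\bw|^2)^{(e-4)/2}\Big(\sum_j\Phi_j^2+\big(t+2w_0-\sum_iu_i\big)^4+\big(|\bw|^2-Mn^2|\bu|^2\big)^2\Big).$$
This is a form of degree $e$ with coefficients in $\Z[n]$, and it satisfies \eqref{W}. Its real zeros are the solutions of
\begin{equation}\label{system}
\Phi_j=0\ \text{ for all }j,\qquad t+2w_0=\sum_iu_i,\qquad|\bw|^2=Mn^2|\bu|^2.
\end{equation}
Let $F_n=F_{W_n}$. Its coefficients are polynomials in $n$, and (a) follows from Proposition \ref{outer}.

Let $n\notin\mathscr S$, and let $k$ be a positive integer. Choose an integral $\bu$ with $K(\bu)=k$. Then $k^{1/e}\leq|\bu|$ and $\sum u_i\equiv k\pmod2$. If $k$ is even, take $\bv$, $t$ and $\bm\omega$ to be zero. If $k$ is odd, Proposition \ref{code}(b) gives an integral $\bv$ with $(n,\bu,\bv)\in Y$ and $|\bv|=O(|\bu|)$; we then take $t=1$ and choose $\bm\omega$ by Lemma \ref{homogeneous}(c). In both cases all $\Phi_j$ vanish, $w_0=(\sum u_i-t)/2$ is an integer, and
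$$|\bv|^2+t^2+|\bm\omega|^2+w_0^2\leq Mn^2|\bu|^2$$
for a suitable $M$ independent of $n$ and $k$. Fix this $M$. The four square theorem provides $w_1,\ldots,w_4$ completing a solution of \eqref{system}. Thus $k\in\mathscr R(W_n)$, and (b) follows from parts (a) and (b) of Proposition \ref{outer}.

Let $n\in\mathscr S$, and let $p$ be one of the primes in Proposition \ref{code}(c). Suppose that $F_n$ represents $2p^2$. By Proposition \ref{outer}(c), the system \eqref{system} has an integral solution with $K(\bu)=p$. Then $t\equiv\sum u_i\equiv p\pmod2$, so $t\neq0$. Changing the signs of all variables if necessary, we may assume that $t>0$. Lemma \ref{homogeneous}(b) gives $(n,\bu/t,\bv/t)\in Y$, and hence $(n,\bu,\bv)\in Y$. So $(n,p,\bz(\bv))\in X$ with $\bz(\bv)$ integral, contrary to the choice of $p$. This proves (c).
\end{proof}

As for quadratic forms, call a positive definite form \emph{almost universal} if it represents all sufficiently large integers, and \emph{regular} if it represents every positive integer which it represents over $\Z_\ell$ for all primes $\ell$.

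\begin{cor}\label{final}
Let $d\geq8$ be divisible by $4$. There is an integer $N$ such that the following hold for positive definite forms of degree $d$ in $N$ variables.
\begin{enumerate}
\item[(a)] Each of universality, almost universality and regularity is undecidable.
\item[(b)] It is undecidable whether two such forms represent the same integers.
\item[(c)] There is no computable function $\mathcal B$ such that every non-universal form with coefficients of absolute value at most $H$ fails to represent some positive integer below $\mathcal B(H)$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem \ref{main} to a set $\mathscr S$ which is not recursive. The positive integers which are not twice a square are dense in $\Z_\ell$, and $F_n(\Z_\ell^N)$ is compact. So every $F_n$ represents all of $\Z_\ell$. Each of the three properties in (a) therefore holds for $F_n$ exactly when $n\notin\mathscr S$. For (b), compare $F_n$ with $F_{n_0}$ for a fixed $n_0\notin\mathscr S$.

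For (c), given a positive definite form $F$, Tarski's decision procedure for real closed fields finds a positive integer $c$ with $cF(\bx)\geq|\bx|^d$ for all real $\bx$. Whether $F$ represents a given integer is then decided by a finite search. A function $\mathcal B$ as in (c) would thus decide universality, contradicting (a).
\end{proof}

\end{document}
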